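\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{Counting cycles in dense hamiltonian graphs: a short proof of Hilton's conjecture for every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilton conjectured that a hamiltonian graph with $n$ vertices and more than $\floor{\frac{n^2}{4}}+1$ edges has at least $n-\ell+2$ cycles of length $\ell$ whenever $3\le \ell\le n$. Li, Xu and Zhou recently proved this for $n\ge 440$. We give a short elementary induction that proves it for every $n$. Apart from Ore's lemma on Hamilton paths, the only results quoted are the classical cases $\ell=3$ and $\ell=n$.
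\end{abstract}

\section{Introduction}

A Hamilton cycle of a graph is a spanning cycle, and a graph that has one is called hamiltonian. The best known sufficient conditions for this property are the degree conditions of Dirac~\cite{Dirac} and Ore~\cite{Ore}. Many of their descendants are surveyed in~\cite{Gould}.

Such conditions often force much more than one long cycle. A graph of order $n$ is pancyclic if each of $3,4,\dots,n$ is the length of one of its cycles. Bondy~\cite{Bondy} proved that a hamiltonian graph of order $n$ with at least $\frac{n^2}{4}$ edges is pancyclic unless it is $K_{\frac n2,\frac n2}$.

Just above Bondy's threshold, one may ask how often each length occurs. Write $e(G)$ for the number of edges of a graph $G$ and $c_\ell(G)$ for the number of its cycles of length $\ell$. In 1977, Sheehan~\cite{Sheehan} showed that each length from $3$ to $n$ occurs at least twice in a hamiltonian graph $G$ of order $n$ with
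\begin{equation}\label{eq:dense}
e(G)>\floor{\frac{n^2}{4}}+1.
\end{equation}
His paper also reports a stronger prediction of Hilton.

\begin{conjecture}[Hilton]\label{conj:Hilton}
If an $n$-vertex hamiltonian graph $G$ satisfies \eqref{eq:dense}, then $c_\ell(G)\ge n-\ell+2$ whenever $3\le\ell\le n$.
\end{conjecture}

The case $\ell=n$ is part of Sheehan's theorem, and the case $\ell=3$ follows from a theorem of Erd\H{o}s~\cite{Erdos}. Li, Xu and Zhou~\cite{LXZ} recently proved the conjecture for $n\ge 440$. Their work leaves open only finitely many pairs $(n,\ell)$, all with $6\le\ell\le 10$. They destroy all cycles of length $\ell$ by deleting edges and then study the graph that remains. When it is bipartite, they count paths in a detailed case analysis. When it is not, they use a weak pancyclicity theorem of He and Hu, several Tur\'an-type theorems for short cycles, and numerical estimates. The proof given here needs none of these steps and places no restriction on the order.

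\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:Hilton} is true for every $n$.
\end{theorem}

We obtain this from the stronger Theorem~\ref{thm:strong}, which is better suited to induction. The idea is to delete a few vertices of small degree, chosen from a short stretch of a Hamilton cycle, so that the graph stays hamiltonian. Each deleted vertex then accounts for one cycle of length $\ell$. Either it lies on such a cycle, or its degree is so small that the smaller graph has an edge to spare, and a spare edge is worth a cycle.

Several ingredients come from earlier work. Deleting the vertex outside a cycle of length $n-1$ is the method of the inductive proof of Bondy's theorem usually credited to Thomassen; see~\cite{BondySurvey}. Lemma~\ref{lem:shift} is a small extension of the pairing of chords in Bondy's original proof~\cite{Bondy}. Deleting a chord that lies on a cycle of length $\ell$, as in Claim~\ref{cl:k}, is also the first step in~\cite{LXZ}. For related results on vertices that lie on cycles of many lengths in dense graphs, see Tang and Zhan~\cite{TangZhan}.

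\section{Preliminaries}

We consider only finite simple graphs, and an $\ell$-cycle is a cycle of length $\ell$. The degree of a vertex $v$ is $d(v)$. If $X$ is a vertex set or an induced subgraph, $d_X(v)$ is the number of neighbors of $v$ in $X$. We write $G[X]$ for the subgraph induced by $X$, and $G-X$ for the graph obtained by deleting $X$. An \emph{arc} of a cycle $C$ is a nonempty proper subset of $V(C)$ whose vertices are consecutive on $C$. The edges of an arc are the edges of $C$ with both ends in it. A \emph{chord} of $C$ is an edge outside $C$ joining two vertices of $C$.

We quote three classical results. The first two are the extreme cases of the conjecture.

\begin{lemma}[Sheehan~\cite{Sheehan}]\label{lem:Sheehan}
No graph of order $n$ satisfying \eqref{eq:dense} has exactly one Hamilton cycle.
\end{lemma}

\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{lem:Erdos}
A graph of order $n\ge 5$ satisfying \eqref{eq:dense} has at least $2\floor{\frac n2}$ triangles.
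\end{lemma}

\begin{lemma}[Ore~\cite{Ore}]\label{lem:Ore}
If a graph of order $n\ge 3$ has a Hamilton path whose ends have degree sum at least $n$, then it is hamiltonian.
\end{lemma}

The next lemma produces cycles of a prescribed length. Its case $r=1$ is Bondy's argument~\cite{Bondy}, and we also need $r=2$.

\begin{lemma}\label{lem:shift}
Let $wx_1\dots x_N$ be a path in a graph $G$, let $X=\{x_1,\dots,x_N\}$, and let $u$ be a vertex outside this path. Suppose that $u$ is joined to $w$ by a path $P$ and to $x_N$ by a path $Q$, each of length $r$ and with no inner vertex in $X\cup\{w\}$. If $d_X(u)+d_X(w)>N$ and $r+2\le\ell\le N+r+1$, then $u$ lies on an $\ell$-cycle.
\end{lemma}

\begin{proof}
Put $t=\ell-r-1$, so that $1\le t\le N$. For $i\in\{1,\dots,N\}$, define $j\in\{1,\dots,N\}$ by $j\equiv i+t-1\pmod N$. The map $i\mapsto j$ is a permutation, so at least $d_X(u)+d_X(w)-N$ indices $i$ satisfy $wx_i,ux_j\in E(G)$. Each of them gives the cycle
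\begin{align}
&wx_ix_{i+1}\dots x_j\,uPw &&\text{if } i\le j,\label{eq:first}\\
&wx_ix_{i+1}\dots x_NQu\,x_jx_{j-1}\dots x_1w &&\text{if } i>j.\label{eq:second}
\end{align}
This cycle has $t$ vertices in $X$ and $r+1$ others, so its length is $\ell$.
\end{proof}

Applying the same construction at every edge of a Hamilton cycle gives a counting version.

\begin{lemma}\label{lem:count}
Let $C=v_0v_1\dots v_{n-1}v_0$ be a Hamilton cycle of $G$, with indices taken modulo $n$, and put $\sigma_a=d(v_a)+d(v_{a+1})-n$. If $3\le\ell<n$, then
\[
2c_\ell(G)\ge\sum_{a=0}^{n-1}\max\{\sigma_a,0\}.
\]
\end{lemma}

\begin{proof}
For each $a$, use the construction above with $u=v_a$, $w=v_{a+1}$, $x_i=v_{a+1+i}$, $N=n-2$ and $r=1$. It gives at least $d_X(u)+d_X(w)-N=\sigma_a$ cycles of length $\ell$. They have distinct vertex sets, because $t=\ell-2<N$.

It remains to check that a cycle $Z$ arises from at most two edges $uw$ of $C$. If $V(Z)$ is not an arc of $C$, then $Z$ has the form \eqref{eq:first}, and $\{u,w\}$ is one of the two maximal arcs in $V(Z)$. If $V(Z)$ is an arc and $Z$ uses all its edges, then $Z$ has the form \eqref{eq:first}, and $uw$ is the first or the last edge of the arc. In the remaining case $Z$ has the form \eqref{eq:second}, and $uw$ is the only edge of the arc $V(Z)$ that $Z$ does not use.
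\end{proof}

The last lemma finds an $\ell$-cycle through a deleted vertex.

\begin{lemma}\label{lem:vertex}
Let $H$ be an induced subgraph of $G$ of order $h$ with a Hamilton cycle $D$, let $u\in V(G)\setminus V(H)$, and let $4\le\ell\le h$. Suppose that either\\
(i) $d_H(u)\ge\frac h2$ and $e(H)>\frac{h^2}{4}$, or\\
(ii) $d_H(u)=\frac{h-1}{2}$ and no two neighbors of $u$ are consecutive on $D$.\\
Then $u$ lies on an $\ell$-cycle whose other vertices are in $H$.
\end{lemma}

\begin{proof}
We may assume that $V(G)=V(H)\cup\{u\}$.

(i) Suppose that $u$ is adjacent to more than half of the vertices of some cycle $D'$ in $H$ of length at least $\ell-1$. Then the set of these neighbors meets its own rotation by $\ell-2$ steps along $D'$. So some path of length $\ell-2$ in $D'$ has both ends adjacent to $u$, and we are done. We may therefore assume that there is no such cycle $D'$. In particular, $d_H(u)=\frac h2$.

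Let $x^-$ and $x^+$ denote the neighbors of a vertex $x$ on $D$. The sum of $d_H(x^-)+d_H(x^+)$ over all $x$ is $4e(H)>h^2$, so we can choose $x$ with
\[
d_H(x^-)+d_H(x^+)\ge h+1.
\]
By Lemma~\ref{lem:Ore} applied to the path $D-x$, the graph $H-x$ has a Hamilton cycle. Hence $ux\in E(G)$, as otherwise this cycle could serve as $D'$.

Choose $w\in\{x^-,x^+\}$ with $d_H(w)\ge\frac h2+1$, and write $D=wx_1\dots x_{h-1}w$ with $x_{h-1}=x$. We apply Lemma~\ref{lem:shift}. If $uw\in E(G)$, take $N=h-1$, $P=uw$ and $Q=ux$. Then
\[
d_X(u)+d_X(w)\ge\left(\tfrac h2-1\right)+\left(\tfrac h2+1\right)>N.
\]
If $uw\notin E(G)$, take $N=h-2$, $P=uxw$ and $Q=uxx_{h-2}$. Then
\[
d_X(u)+d_X(w)\ge\left(\tfrac h2-1\right)+\tfrac h2>N.
\]
In both cases $r+2\le 4\le\ell\le h+1=N+r+1$, so $u$ lies on an $\ell$-cycle.

(ii) The neighbors of $u$ cut $D$ into one path of length $3$ and $\frac{h-3}{2}$ paths of length $2$. So we can write $D=y_1\dots y_hy_1$, where the neighbors of $u$ are $y_1,y_3,\dots,y_{h-2}$. For $1\le i\le\frac{h-3}{2}$, the two paths of $D$ between $y_1$ and $y_{2i+1}$ have lengths $2i$ and $h-2i$. These lengths include every integer from $2$ to $h-2$, and a path of length $\ell-2$ among them forms an $\ell$-cycle with $u$.
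\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The only graph of order less than $5$ satisfying \eqref{eq:dense} is $K_4$, which has four triangles. So Lemma~\ref{lem:Erdos} settles the case $\ell=3$. All other lengths are covered by the case $k\ge2$ of the following theorem.

\begin{theorem}\label{thm:strong}
Let $G$ be a hamiltonian graph of order $n$ with $e(G)=\floor{\frac{n^2}{4}}+k$, where $k\ge1$. Then $c_\ell(G)\ge n-\ell+k$ whenever $4\le\ell\le n$.
\end{theorem}

\begin{proof}
Fix $\ell\ge4$, and suppose that $G$ is a counterexample with as few edges as possible. Let $C=v_0v_1\dots v_{n-1}v_0$ be a Hamilton cycle of $G$, and define $\sigma_a$ as in Lemma~\ref{lem:count}. Then
\begin{equation}\label{eq:sum}
\sum_{a=0}^{n-1}\sigma_a=4e(G)-n^2\ge3.
\end{equation}

\begin{claim}\label{cl:k}
$k=1$ and $\ell<n$.
\end{claim}

\begin{proof}
Suppose that $k\ge2$. Then $c_\ell(G)\ge2$, by Lemma~\ref{lem:Sheehan} if $\ell=n$, and by Lemma~\ref{lem:count} and \eqref{eq:sum} if $\ell<n$. So some $\ell$-cycle differs from $C$, and it contains a chord $f$ of $C$. The theorem holds for the hamiltonian graph $G-f$, and hence
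\[
c_\ell(G)\ge c_\ell(G-f)+1\ge n-\ell+k,
\]
a contradiction. Thus $k=1$. Since $G$ is hamiltonian, it is not a counterexample for $\ell=n$.
\end{proof}

Put $q=n-\ell$, so that $1\le q\le n-4$ and $c_\ell(G)\le q$. Call a vertex \emph{light} if its degree is at most $\frac n2$, and \emph{heavy} otherwise. The average degree is greater than $\frac n2$ and at most $\frac n2+\frac2n<\frac{n+1}{2}$, so vertices of both kinds exist. Call a nonempty vertex set $S$ \emph{removable} if $G-S$ is hamiltonian. Note that if a chord joins the two vertices just before and just after an arc of $C$, then that arc is removable.

\begin{claim}\label{cl:arc}
Some removable arc of $C$ has at most $q$ vertices, all of them light.
\end{claim}

\begin{proof}
Suppose not, and let $S=\{v_{a+1},\dots,v_{a+s}\}$ be any arc of $s\le q$ light vertices. No chord joins $v_a$ or $v_{a+s+1}$ to $S$, since it would make an arc inside $S$ removable. So each of these two vertices has exactly one neighbor in $S$. They are the ends of a Hamilton path of the nonhamiltonian graph $G-S$, which has order $n-s\ge4$. By Lemma~\ref{lem:Ore},
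\begin{equation}\label{eq:ends}
d(v_a)+d(v_{a+s+1})\le(n-s-1)+2=n-s+1.
\end{equation}
In particular, $v_a$ and $v_{a+s+1}$ are not both heavy.

It follows that a maximal arc of light vertices has more than $q$ vertices, so we may assume that $v_1,\dots,v_{q+1}$ are light. Adding the inequalities \eqref{eq:ends} for $s=q$ and $a=0,1$ gives $\sigma_0+\sigma_{q+1}\le2-2q$. By \eqref{eq:sum}, the other terms $\sigma_a$ have sum at least $2q+1$. Lemma~\ref{lem:count} now gives $c_\ell(G)>q$, a contradiction.
\end{proof}

Let $S$ be a shortest arc as in Claim~\ref{cl:arc}. No chord has both ends in $S$, so $G[S]$ is a path. Let $T$ be a minimal removable subset of $S$, and put
\[
t=|T|,\qquad H=G-T,\qquad h=n-t.
\]
Then $h\ge n-q=\ell$, the graph $H$ has a Hamilton cycle $D$, and $G[T]$ has at most $t-1$ edges. Set
\[
b=\begin{cases}
\floor{\frac n2} & \text{if } t=1,\\[1mm]
\floor{\frac h2} & \text{if } t\ge2.
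\end{cases}
\]

Every $u\in T$ satisfies $d_H(u)\le b$. For $t=1$, this holds because $u$ is light. For $t\ge2$, no two neighbors of $u$ are consecutive on $D$, since otherwise $u$ could be inserted into $D$ and $T\setminus\{u\}$ would be removable. Let $p$ be the number of vertices $u\in T$ with $d_H(u)=b$.

\begin{claim}\label{cl:edges}
$e(H)\ge\floor{\frac{h^2}{4}}+1+(t-p)$.
\end{claim}

\begin{proof}
At most $tb-(t-p)$ edges join $T$ to $H$, and at most $t-1$ edges lie inside $T$. On the other hand,
\[
\floor{\frac{n^2}{4}}-\floor{\frac{h^2}{4}}=\sum_{i=h+1}^{n}\floor{\frac i2}\ge tb+(t-1),
\]
because the first term of the sum is at least $b$ and each later term is at least $b+1$. Since $e(G)=\floor{\frac{n^2}{4}}+1$, the claim follows.
\end{proof}

By Claim~\ref{cl:edges} and the minimality of $G$,
\[
c_\ell(H)\ge h-\ell+1+(t-p)=q+1-p.
\]
Finally, Lemma~\ref{lem:vertex} applies to each of the $p$ vertices $u\in T$ with $d_H(u)=b$. Indeed, condition (i) holds if $t=1$ or $h$ is even, since then $b\ge\frac h2$, and $e(H)>\frac{h^2}{4}$ by Claim~\ref{cl:edges}. Condition (ii) holds if $t\ge2$ and $h$ is odd. So each such $u$ lies on an $\ell$-cycle that meets $T$ only in $u$. These $p$ cycles are distinct, and none of them lies in $H$. Hence $c_\ell(G)\ge q+1$, a contradiction.
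\end{proof}

\section{Remarks}

Neither lower bound in the hypotheses of Theorem~\ref{thm:strong} can be relaxed. For $m\ge3$, the graph $K_{m,m}$ has $k=0$ and no $5$-cycle, so $k\ge1$ is needed. Adding one edge to it gives a hamiltonian graph with $k=1$ and only $m<n-2$ triangles, so $\ell\ge4$ is needed. This explains why triangles are treated separately in the proof of Theorem~\ref{thm:main}.

As observed in~\cite{LXZ}, the bound of Theorem~\ref{thm:main} is attained at both ends of the range of lengths. For $\ell=n\ge5$ it is attained by examples of Sheehan~\cite{Sheehan}. For $\ell=3$ and $n=2m+1\ge5$ it is attained by $K_{m,m+1}$ with two edges added to the larger side. Our argument does not determine the minimum of $c_\ell(G)$ for the lengths in between.

\begin{thebibliography}{9}

\bibitem{Bondy}
J.A. Bondy, Pancyclic graphs I, J. Combin. Theory Ser. B 11 (1971) 80--84.

\bibitem{BondySurvey}
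J.A. Bondy, Basic graph theory: paths and circuits, in: Handbook of Combinatorics, Vol. 1, North-Holland, Amsterdam, 1995, pp. 3--110.

\bibitem{Dirac}
G.A. Dirac, Some theorems on abstract graphs, Proc. London Math. Soc. (3) 2 (1952) 69--81.

\bibitem{Erdos}
P. Erd\H{o}s, Some theorems on graphs (in Hebrew), Riveon Lematematika 9 (1955) 13--17.

\bibitem{Gould}
R.J. Gould, Advances on the Hamiltonian problem -- a survey, Graphs Combin. 19 (2003) 7--52.

\bibitem{LXZ}
C. Li, L. Xu, B. Zhou, The number of cycles of a given length in dense hamiltonian graphs: proving Hilton's conjecture, arXiv:2606.16114, 2026.

\bibitem{Ore}
O. Ore, Note on Hamilton circuits, Amer. Math. Monthly 67 (1960) 55.

\bibitem{Sheehan}
J. Sheehan, Graphs with exactly one hamiltonian circuit, J. Graph Theory 1 (1977) 37--43.

\bibitem{TangZhan}
Y. Tang, X. Zhan, Weakly pancyclic vertices in dense nonbipartite graphs, arXiv:2601.15822, 2026.

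\end{thebibliography}

\end{document}
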